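\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{result}[intro]{Result}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tM}{\overline{\mathsf{M}}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ochi}{\overline{\chi}}

\begin{document}

\title{Matroid Poincar\'e duality without a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poincar\'e duality over the integers for Chow rings of matroids. It is an induction on the rank that uses two operations, restriction to a hyperplane and truncation, and it needs no monomial basis. The degree map and its values on products of the psi classes $\psi_F^-$ are obtained along the way. We then deduce the remaining formulas of Dastidar and Ross for matroid psi classes and volume polynomials.
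\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e duality is easy to see for a projective plane blown up at finitely many points. Let $h$ be the class of a line, and let $h_p$ be the class of the strict transform of a general line through the blown-up point $p$. A divisor $\gamma=ch+\sum_p c_ph_p$ satisfies
\begin{equation}\label{eq:plane}
\deg\big((h-h_p)\gamma\big)=c_p\qquad\text{and}\qquad\deg(h\gamma)=c+\sum_p c_p.
\end{equation}
If $\gamma$ pairs to zero with every divisor, then the first equation makes $\gamma$ a multiple of $h$, and the second makes it zero. The same reasoning applies modulo any prime, so the pairing is perfect over $\Z$.

Chow rings of matroids, defined by Feichtner and Yuzvinsky \cite{FY}, also satisfy Poincar\'e duality \cite[Theorem~6.19]{AHK}. Dastidar and Ross \cite{DR} developed a calculus of psi classes in these rings, which culminates in a proof of duality by triangularizing the pairing in the Feichtner--Yuzvinsky basis. \emph{We show that, when the Chow ring is written in terms of psi classes, the two-step argument above works for every matroid, and no basis is needed.} The first step becomes restriction to a hyperplane, and the second becomes truncation.

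\subsection{Summary of results}

Let $\sM$ be a loopless matroid of rank $r+1$ on a set $E$. Its Chow ring $A^*(\sM)$ has a generator $D_F$ for each nonempty proper flat $F$, and it contains psi classes $\psi_F^\pm$, among them $\psi_0=\psi_\emptyset^+$ and $\psi_\infty=\psi_E^-$ (see Subsection~\ref{sec:basics}). Our main goal is the following statement, which is Result~G of \cite{DR} together with the existence of the degree map.

\begin{result}[Theorem~\ref{thm:duality}]\label{res:duality}
There is an isomorphism $\deg_\sM:A^r(\sM)\to\Z$ with $\deg_\sM(\psi_\infty^r)=1$. For $0\le k\le r$, the pairing $(\gamma,\delta)\mapsto\deg_\sM(\gamma\delta)$ induces an isomorphism
\[
A^k(\sM)\longrightarrow\mathrm{Hom}(A^{r-k}(\sM),\Z).
\]
\end{result}

Our construction of the degree map gives the next formula directly. It is due to Backman, Eur, and Simpson \cite[Theorem~5.2.4]{BES}, and it is Result~F of \cite{DR}.

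\begin{result}[Proposition~\ref{prop:degree}]\label{res:BES}
For nonempty flats $F_1,\dots,F_r$,
\[
\deg_\sM(\psi_{F_1}^-\cdots\psi_{F_r}^-)=
\begin{cases}
1&\text{if }\rk\big(\bigcup_{i\in I}F_i\big)>|I|\text{ for all nonempty }I\subseteq\{1,\dots,r\},\\
0&\text{otherwise.}
\end{cases}
\]
\end{result}

Here is the idea behind Result~\ref{res:duality}. Take a polynomial in the classes $\psi_F^-$ that pairs to zero with everything. For a hyperplane $H$, the sum of the terms involving only flats in $H$ has the same property for $\sM|_H$, so by induction it can be discarded. What remains is divisible by $\psi_\infty$. The quotient pairs to zero with everything for the truncation of $\sM$, and induction applies again.

For completeness, we also prove Results~B--E of \cite{DR}. These are the self-intersection and product formulas for psi classes, the Huh--Katz formula, and Eur's formula for the volume polynomial.

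\subsection{Related work}

The first proof of duality, by Adiprasito, Huh, and Katz \cite{AHK}, passes through a sequence of intermediate fans. Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} derive it from a decomposition of the Chow ring under deletion, and another inductive proof appears in \cite{BDF}. The proofs in \cite{BES,DR,PP} start from a monomial basis, which comes from a Gr\"obner basis computation as in \cite{FY}. Backman's recent proof of the Hodge--Riemann relations \cite{Backman} takes duality as an input.

The simplest earlier proof that we know, and the closest to ours, is Larson's \cite{Larson}. Working first with augmented Chow rings, he straightens monomials into standard ones and constructs the degree map. He then builds, for each flat, a map to a tensor product of Chow rings, shows that its kernel annihilates the corresponding divisor, and derives a projection formula. Finally, he pairs the standard monomials with a second family of monomials and proves that the resulting matrix is triangular. We keep his construction of the degree map and replace all the other steps by Lemma~\ref{lem:two} and Proposition~\ref{prop:null}. His longer route also yields the monomial basis and the augmented case, which we do not treat.

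Several of our ingredients are known, although we prove each one. The presentation in Lemma~\ref{lem:presentation} goes back to Yuzvinsky \cite{Yuzvinsky}; see also \cite{BES,LLPP}. Defining the degree by a formula and checking the relations by submodularity is Larson's idea, and Proposition~\ref{prop:degree} is a shortened, non-augmented version of his argument. The degree identities in Lemma~\ref{lem:two} are special cases of the projection formula \cite{BHMPW,Larson} and of the interpretation of $\psi_F^-$ as a principal truncation \cite{BES}. Sorting monomials by the join of their flats, which leads to truncations of restrictions, underlies the decomposition of the Chow ring in \cite[Section~3]{Larson}. What appears to be new is that these two identities prove duality directly.

\subsection{Outline of the paper}

Section~\ref{sec:psi} presents the Chow ring by psi classes and constructs the degree map. Section~\ref{sec:duality} proves duality. Section~\ref{sec:volume}, on which duality does not depend, contains the remaining formulas. We assume only elementary facts about ranks and flats, and no theorem about Chow rings.

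\section{Chow rings and psi classes}\label{sec:psi}

\subsection{Matroid basics}\label{sec:basics}

Throughout, $\sM$ is a loopless matroid of rank $r+1\ge1$ on $E$, with lattice of flats $\cL$. We put $\cL^+=\cL\setminus\{\emptyset\}$ and $\cL^*=\cL\setminus\{\emptyset,E\}$, and we write $F\vee G=\cl(F\cup G)$ and $[k]=\{1,\dots,k\}$. The rank function is monotone and submodular:
\[
\rk(S)+\rk(T)\ge\rk(S\cup T)+\rk(S\cap T).
\]
A \emph{hyperplane} is a flat of rank $r$. Every flat other than $E$ lies in a hyperplane.

When $r\ge1$, we use two constructions of loopless matroids of rank $r$. The \emph{restriction} $\sM|_H$ to a hyperplane $H$ has as its flats the flats of $\sM$ contained in $H$, with the same ranks and joins. The \emph{truncation} $\tM$ has rank function $\min(\rk,r)$, and its flats are the flats of $\sM$ other than the hyperplanes.

The \emph{Chow ring} is $A^*(\sM)=\Z[X_F\mid F\in\cL^*]/(\I+\J)$, where
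\[
\I=\big\langle X_FX_G\;\big|\;F,G\text{ incomparable}\big\rangle,\qquad
\J=\Big\langle\sum_{G\ni e}X_G-\sum_{G\ni e'}X_G\;\Big|\;e,e'\in E\Big\rangle.
\]
Let $D_F$ be the class of $X_F$. Following \cite{DR}, the \emph{psi classes} of a flat $F$ are
\[
\psi_F^-=\sum_{G\ni e}D_G-\sum_{G\supseteq F}D_G\qquad\text{and}\qquad
\psi_F^+=\sum_{G\not\ni e}D_G-\sum_{G\subseteq F}D_G,
\]
with sums over $G\in\cL^*$. By the relations $\J$, any $e\in E$ gives the same classes.

\subsection{A presentation by psi classes}

Fix a coefficient ring $R$, either $\Z$ or $\Z/p$ for a prime $p$. Let $P_\sM=R[h_F\mid F\in\cL^+]$, and let $K_\sM$ be the ideal generated by
\[
h_A\quad(A\in\cL^+,\ \rk(A)=1)\qquad\text{and}\qquad q_{F,G}=(h_F-h_{F\vee G})(h_G-h_{F\vee G})\quad(F,G\in\cL^+).
\]

\begin{lemma}\label{lem:presentation}
The map $h_F\mapsto\psi_F^-$ induces an isomorphism $P_\sM/K_\sM\cong A^*(\sM)\otimes R$.
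\end{lemma}

\begin{proof}
Adjoin a variable $X_E$, and replace the generators of $\J$ by the forms $\sum_{G\ni e}X_G$ for $e\in E$, where now $G\in\cL^+$. The quotient is unchanged, and $X_E$ maps to $-\psi_\infty$. The invertible triangular change of variables
\begin{equation}\label{eq:change}
h_F=-\sum_{F\subseteq G\subseteq E}X_G
\end{equation}
identifies the enlarged polynomial ring over $R$ with $P_\sM$. Under it, $h_F$ maps to $\psi_F^-$ and the linear relations become $-h_{\cl(e)}$. Moreover,
\[
q_{F,G}=\sum X_{F'}X_{G'},
\]
where $F'$ contains $F$ but not $G$, and $G'$ contains $G$ but not $F$. All these pairs are incomparable, so $q_{F,G}\in\I$. Conversely, if $F$ and $G$ are incomparable, then $(F,G)$ is one of the pairs, and every other pair has larger $|F'|+|G'|$. Descending induction on $|F|+|G|$ gives $X_FX_G\in K_\sM$.
\end{proof}

\subsection{The degree map}

\begin{definition}
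A monomial $h_{F_1}\cdots h_{F_k}$ is \emph{admissible} if $\rk(F_I)>|I|$ for every nonempty $I\subseteq[k]$, where $F_I=\bigcup_{i\in I}F_i$. The $R$-linear map $\deg_\sM:P_\sM\to R$ sends admissible monomials of degree $r$ to $1$ and all other monomials to $0$.
\end{definition}

The flats $F_i$ may repeat, and any divisor of an admissible monomial is admissible.

\begin{proposition}\label{prop:degree}
The map $\deg_\sM$ vanishes on $K_\sM$. Hence it descends to the Chow ring, where it satisfies the formula in Result~\ref{res:BES}.
\end{proposition}

\begin{proof}
No admissible monomial is divisible by $h_A$ with $\rk(A)=1$. It remains to show that $\deg_\sM(mq_{F,G})=0$ for each admissible monomial $m=h_{F_1}\cdots h_{F_{r-2}}$. For a flat $Y$, set
\[
\rho(Y)=\min_{I\subseteq[r-2]}\big(\rk(Y\cup F_I)-|I|\big),
\]
where $I$ may be empty. Then $mh_Yh_Z$ is admissible exactly when
\[
\rho(Y)\ge2,\qquad\rho(Z)\ge2,\qquad\text{and}\qquad\rho(Y\vee Z)\ge3.
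\]
In all four terms of $mq_{F,G}$, the join $Y\vee Z$ is $U=F\vee G$, so we may assume that $\rho(U)\ge3$. In that case
\[
\deg_\sM(mq_{F,G})=(\epsilon_F-1)(\epsilon_G-1),
\]
where $\epsilon_Y=1$ if $\rho(Y)\ge2$ and $\epsilon_Y=0$ otherwise. Choose $I$ and $J$ attaining $\rho(F)$ and $\rho(G)$. Submodularity and the admissibility of $m$ give
\[
\rho(F)+\rho(G)\ge\big(\rk(U\cup F_{I\cup J})-|I\cup J|\big)+\big(\rk(F_{I\cap J})-|I\cap J|\big)\ge\rho(U)\ge3.
\]
Thus $\epsilon_F=1$ or $\epsilon_G=1$.
\end{proof}

\section{Poincar\'e duality}\label{sec:duality}

\subsection{Restriction and truncation}

Suppose that $r\ge1$. The polynomial rings $P_{\sM|_H}$ and $P_{\tM}$ are subrings of $P_\sM$. For $f\in P_\sM$, define
\begin{itemize}
\item $f|_H\in P_{\sM|_H}$ by setting $h_F=0$ for every flat $F\not\subseteq H$, and
\item $\overline f\in P_{\tM}$ by setting $h_H=h_E$ for every hyperplane $H$.
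\end{itemize}
Each substitution is a ring homomorphism that fixes its target subring. The next lemma generalizes \eqref{eq:plane}. All congruences in this section are modulo $K_\sM$.

\begin{lemma}\label{lem:two}
Let $f\in P_\sM$, and let $H$ be a hyperplane.
\begin{enumerate}
\item We have $\deg_\sM\big((h_E-h_H)f\big)=\deg_{\sM|_H}(f|_H)$, and $K_{\sM|_H}\subseteq K_\sM$.
\item We have $\deg_\sM(h_Ef)=\deg_{\tM}(\overline f)$, and if $\overline f\in K_{\tM}$, then $h_Ef\in K_\sM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the degree identities, we may take $f=h_{F_1}\cdots h_{F_{r-1}}$. Since $\rk(E)>r$, the monomial $h_Ef$ is admissible if and only if $f$ is. The inequalities for $f$ have $|I|<r$, so they depend only on the numbers $\min(\rk(F_I),r)$. Hence $f$ is admissible for $\sM$ if and only if $\overline f$ is admissible for $\tM$. This proves the identity in (2).

Both sides of the identity in (1) vanish unless $f$ is admissible. If it is, then $h_Hf$ is inadmissible exactly when $\rk(H\cup F_I)\le|I|+1$ for some $I\subseteq[r-1]$. The left side is at least $r$ and the right side is at most $r$, so this inequality says that $I=[r-1]$ and every $F_i$ lies in $H$. Thus both sides of the identity are $1$ if every $F_i$ lies in $H$, and both are $0$ otherwise.

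We turn to the ideals. The generators of $K_{\sM|_H}$ are among those of $K_\sM$. Next, choose a rank-one flat $A\not\subseteq H$. The relations $h_A$ and $q_{A,H}$ give $h_Eh_H\equiv h_E^2$. As this holds for every hyperplane,
\[
h_Eg\equiv h_E\overline g\qquad\text{for all }g\in P_\sM.
\]
Each generator of $K_{\tM}$ is $\overline g$ for a generator $g$ of $K_\sM$ (when $r=1$, the generator $h_E$ is $\overline{h_A}$). Therefore $h_EK_{\tM}\subseteq K_\sM$, and $\overline f\in K_{\tM}$ implies $h_Ef\equiv h_E\overline f\equiv0$.
\end{proof}

\subsection{Proof of duality}

Call $f\in P_\sM$ \emph{null for $\sM$} if $\deg_\sM(fu)=0$ for all $u\in P_\sM$. By Proposition~\ref{prop:degree}, every element of $K_\sM$ is null. We now prove the converse.

\begin{proposition}\label{prop:null}
If $f$ is null for $\sM$, then $f\in K_\sM$.
\end{proposition}

\begin{proof}
We induct on $r$. If $r=0$, then $P_\sM=R[h_E]$, $K_\sM=\langle h_E\rangle$, and $\deg_\sM(f)$ is the constant term of $f$, so the claim holds. Let $r\ge1$.

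For a hyperplane $H$ and any $u\in P_{\sM|_H}$, Lemma~\ref{lem:two}(1) gives
\[
\deg_{\sM|_H}(f|_H\,u)=\deg_\sM\big((h_E-h_H)fu\big)=0.
\]
By induction, $f|_H\in K_{\sM|_H}\subseteq K_\sM$. We may therefore replace $f$ by the null polynomial $f-f|_H$, which just deletes the terms whose flats all lie in $H$. After doing this for each hyperplane in turn, we may assume that the flats in each term of $f$ have join $E$.

The relation $q_{F,G}$ makes $h_Fh_G$ congruent to a multiple of $h_{F\vee G}$. Applying this repeatedly to each term gives $f\equiv h_Eg$ for some $g\in P_\sM$. For any $u\in P_{\tM}$, Lemma~\ref{lem:two}(2) gives
\[
\deg_{\tM}(\overline gu)=\deg_\sM(h_Egu)=\deg_\sM(fu)=0.
\]
By induction, $\overline g\in K_{\tM}$, and so $f\equiv h_Eg\equiv0$.
\end{proof}

\begin{theorem}\label{thm:duality}
For $0\le k\le r$, the map
\[
\varphi_k:A^k(\sM)\to\mathrm{Hom}(A^{r-k}(\sM),\Z),\qquad\varphi_k(\gamma)(\delta)=\deg_\sM(\gamma\delta),
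\]
is an isomorphism. Moreover, $A^k(\sM)=0$ for $k>r$, and $\deg_\sM:A^r(\sM)\to\Z$ is the isomorphism that sends $\psi_\infty^r$ to $1$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:null} with $R=\Z$ shows that $A^k(\sM)=0$ for $k>r$ and that every $\varphi_k$ is injective. Thus each of the finitely generated groups $A^k(\sM)$ and $A^{r-k}(\sM)$ embeds in the dual of the other. They are therefore free of the same rank, and $\varphi_k$ is given by a square integer matrix. Proposition~\ref{prop:null} with $R=\Z/p$ shows that this matrix is injective modulo every prime $p$, so its determinant is $\pm1$. The last assertion is the case $k=r$, since $A^0(\sM)=\Z$ and $h_E^r$ is admissible.
\end{proof}

In particular, $\deg_\sM$ is the degree map of \cite{AHK,DR}, extended by zero outside degree $r$. This completes the proofs of Results~\ref{res:duality} and~\ref{res:BES}.

\section{Volume polynomials}\label{sec:volume}

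We now work over $\Z$ and compute degrees of monomials in the classes $D_F$. We claim no new method here. The proofs of Proposition~\ref{prop:product} and Theorem~\ref{thm:eur} are condensed from \cite{DR}. For Proposition~\ref{prop:HK}, we replace the deletion--contraction argument of \cite{DR} by a recursion over flats, in the spirit of \cite[Section~9]{AHK}.

\subsection{Psi classes along a flag}

For a flag of flats $\F=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{k+1}=E)$, put
\[
D_\F=D_{F_1}\cdots D_{F_k},\qquad\sM_i=(\sM|_{F_{i+1}})/F_i,\qquad r_i=\rk(F_{i+1})-\rk(F_i)-1.
\]
The minor $\sM_i$ is loopless of rank $r_i+1$. Its flats are the sets $G\setminus F_i$, where $G$ is a flat with $F_i\subseteq G\subseteq F_{i+1}$. The flag is \emph{complete} if $k=r$.

\begin{lemma}\label{lem:complete}
If $\F$ is complete, then $\deg_\sM(D_\F)=1$.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$ and $H=F_r$. Inverting \eqref{eq:change} gives $X_F=-\sum_{G\supseteq F}\mu_\cL(F,G)h_G$, where the M\"obius function $\mu_\cL(F,G)$ depends only on the interval $[F,G]$. Hence $X_H=h_E-h_H$, and for $F\subseteq H$ the polynomial $X_F|_H$ is the element $X_F$ for $\sM|_H$. Now apply Lemma~\ref{lem:two}(1) and induct.
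\end{proof}

\begin{proposition}[{\cite[Results B and C]{DR}}]\label{prop:product}
For $F\in\cL^*$ and $d\ge1$,
\begin{equation}\label{eq:self}
D_F^d=D_F(-\psi_F^--\psi_F^+)^{d-1}.
\end{equation}
For a flag $\F$ as above and nonnegative integers $a_i,b_i$,
\begin{equation}\label{eq:product}
\deg_\sM\Big(D_\F\prod_{i=0}^k(\psi_{F_i}^+)^{a_i}(\psi_{F_{i+1}}^-)^{b_i}\Big)=\prod_{i=0}^k\deg_{\sM_i}\big(\psi_0^{a_i}\psi_\infty^{b_i}\big).
\end{equation}
\end{proposition}

\begin{proof}
The class $D_F+\psi_F^-+\psi_F^+$ is the sum of the $D_G$ with $G$ incomparable to $F$. It is therefore annihilated by $D_F$, which gives \eqref{eq:self}.

In the ring $B=A^*(\sM)/\mathrm{ann}(D_\F)$, we have $D_G=0$ unless $G$ is comparable to every $F_i$. So, for any $e\in F_{i+1}\setminus F_i$, the following hold in $B$:
\[
\psi_{F_{i+1}}^-=\sum_{\substack{F_i\subsetneq G\subsetneq F_{i+1}\\ e\in G}}D_G,\qquad
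\psi_{F_i}^+=\sum_{\substack{F_i\subsetneq G\subsetneq F_{i+1}\\ e\notin G}}D_G.
\]
In particular, the first sum is independent of $e$. It follows that $D_{G\setminus F_i}\mapsto D_G$ defines a ring homomorphism $\iota_i:A^*(\sM_i)\to B$, which sends $\psi_\infty$ to $\psi_{F_{i+1}}^-$ and $\psi_0$ to $\psi_{F_i}^+$. It remains to show that
\[
\deg_\sM\Big(D_\F\prod_{i=0}^k\iota_i(\gamma_i)\Big)=\prod_{i=0}^k\deg_{\sM_i}(\gamma_i)
\]
for homogeneous classes $\gamma_i$. Since $\sum r_i=r-k$ and $A^*(\sM_i)$ vanishes above degree $r_i$, both sides are zero unless every $\gamma_i$ lies in $A^{r_i}(\sM_i)$. By Theorem~\ref{thm:duality} and Lemma~\ref{lem:complete}, that group is generated by the class of a complete flag. Complete flags of the $\sM_i$ combine with $\F$ into a complete flag of $\sM$, so both sides equal $1$ on these generators.
\end{proof}

\subsection{The formulas of Huh--Katz and Eur}

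Let $\chi_\sM(\lambda)=\sum_{S\subseteq E}(-1)^{|S|}\lambda^{\rk(E)-\rk(S)}$, and define $\mu^a(\sM)$ by
\[
\ochi_\sM(\lambda)=\frac{\chi_\sM(\lambda)}{\lambda-1}=\sum_{a=0}^r(-1)^a\mu^a(\sM)\lambda^{r-a}.
\]
These numbers, like binomial coefficients, are zero when the index is out of range.

\begin{proposition}[{\cite[Proposition~5.2]{HK}, \cite[Result D]{DR}}]\label{prop:HK}
For $a,b\ge0$, the number $\deg_\sM(\psi_0^a\psi_\infty^b)$ is $\mu^a(\sM)$ if $a+b=r$, and is zero otherwise.
\end{proposition}

\begin{proof}
Only the case $a+b=r$ needs proof. Put $c^a(\sM)=\deg_\sM(\psi_0^a\psi_\infty^{r-a})$, so that $c^0(\sM)=1$, and fix $e\in E$. For $1\le a\le r$, expand one factor $\psi_0=\sum_{F\not\ni e}D_F$ and apply \eqref{eq:product} to get
\[
c^a(\sM)=\sum_{F\not\ni e,\ \rk(F)=a}c^{a-1}(\sM|_F).
\]
In the sum defining $\chi_\sM$, pair each $S\subseteq E\setminus\{e\}$ with $S\cup\{e\}$. The pair cancels if $e\in\cl(S)$, and otherwise it contributes $(-1)^{|S|}\lambda^{r-\rk(S)}(\lambda-1)$. Grouping by $F=\cl(S)$ gives
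\[
\ochi_\sM(\lambda)=\sum_{F\in\cL,\ F\not\ni e}\chi_{\sM|_F}(0)\,\lambda^{r-\rk(F)}.
\]
Here $\chi_{\sM|_F}(0)$ is $1$ for $F=\emptyset$, and it is $-\ochi_{\sM|_F}(0)=(-1)^a\mu^{a-1}(\sM|_F)$ for $\rk(F)=a\ge1$. Thus $\mu^a$ and $c^a$ satisfy the same recursion and initial condition.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.2]{Eur}, \cite[Result E]{DR}}]\label{thm:eur}
Let $\F$ be a flag as above, let $d_1,\dots,d_k$ be positive integers with sum $r$, and put $s_i=d_1+\dots+d_i-\rk(F_i)$. Then
\[
\deg_\sM(D_{F_1}^{d_1}\cdots D_{F_k}^{d_k})=(-1)^{r-k}\prod_{i=1}^k\binom{d_i-1}{s_i}\mu^{s_i}(\sM_i).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:self}, the monomial equals
\[
(-1)^{r-k}D_\F\prod_{i=1}^k\sum_{a_i=0}^{d_i-1}\binom{d_i-1}{a_i}(\psi_{F_i}^+)^{a_i}(\psi_{F_i}^-)^{d_i-1-a_i}.
\]
Set $a_0=0$. By \eqref{eq:product}, a term contributes only if $a_{i-1}+d_i-1-a_i=r_{i-1}$ for $1\le i\le k$, that is, only if $a_i=s_i$ for these $i$. In that case we also have $a_k=r_k$, and Proposition~\ref{prop:HK} evaluates the right side of \eqref{eq:product} as $\prod_{i=1}^k\mu^{s_i}(\sM_i)$.
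\end{proof}

\end{document}
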